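\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The integrable and hamiltonizable cases of a ball\\ rolling on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\FF{\mathbf{F}}
\def\eps{\varepsilon}
\def\II{\mathrm{II}}
\def\Id{\mathrm{Id}}
\def\vol{\mathrm{vol}}
\def\Hess{\mathrm{Hess}\,}

\begin{document}
\maketitle

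\begin{abstract}
We study Routh's problem of a dynamically symmetric ball that rolls without sliding, with its center on an arbitrary analytic surface. We show that the force-free problem is superintegrable precisely when the surface has constant Gaussian curvature. This gives an infinite-dimensional family of integrable cases that require no symmetry of the surface. We then prove that, for any other surface that is not a surface of revolution, the problem is not integrable by analytic integrals, except possibly for countably many moments of inertia. For a heavy ball on a non-developable surface, with the same proviso, a polynomial integral independent of the energy exists only on surfaces of revolution and paraboloids with vertical axis. Finally, for every moment of inertia, the force-free problem is hamiltonizable if and only if the surface is a cylinder or a surface of revolution.
\end{abstract}

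\tableofcontents

\section{Introduction}\label{S:Intro}

The equations of a nonholonomic system are generated by a bracket that fails the Jacobi identity. After reduction by symmetries they sometimes become hamiltonian with respect to a true Poisson bracket, possibly in a new time. This is called {\it hamiltonization}, and it is closely tied to integrability. Gauge transformations \cite{BGN} and Balseiro's formulas for the Jacobiator of reduced brackets \cite{Bal} provide a way to find such Poisson brackets, and the method is successful when there are enough first integrals linear in the velocities \cite{GNM,BY}. These are sufficient conditions. They do not tell us, within a given class of mechanical systems, whether all the integrable or hamiltonizable members have been found.

In this paper we address that question for a classical family, which contains the final example of \cite{Bal}. A ball of radius $r$, mass $m$ and inertia tensor $I\cdot\Id$ rolls without sliding, and its center moves on a surface $\Sigma\subset\R^3$. The ball is {\it free} if no external force acts and {\it heavy} if it is subject to gravity. Its mass distribution enters the equations only through
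$$
\eta=\sqrt{\frac{I}{I+mr^2}}\in(0,1).
$$
Reduction by the rotations of the ball gives a system on a manifold of dimension five, which preserves the energy and a volume form. Two additional first integrals therefore make it integrable in the sense of Euler and Jacobi. The following facts are known.
\begin{enumerate}
\item[$(a)$] If $\Sigma$ is a surface of revolution, with vertical axis in the heavy case, there are two additional linear integrals. This goes back to Routh \cite{Routh}; see also \cite{Hermans}. Cylinders and cones are treated in \cite{Routh,BMK}.
\item[$(b)$] If $\Sigma$ is a quadric, the free ball has an additional quadratic integral, found by Borisov, Mamaev and Kilin \cite{BMK}. Their numerical experiments indicate that there is no further integral on a triaxial ellipsoid (the {\it nonholonomic Jacobi problem}).
\item[$(c)$] On a surface of revolution the system becomes hamiltonian after a further reduction by the rotations about the axis \cite{BMK,Ramos,Bal,BY}.
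\end{enumerate}

Our first result is that the list in $(a)$ is far from complete. {\it The free ball is integrable on every surface of constant Gaussian curvature.} It has four independent linear integrals there, and its trajectories are the plane sections of an isometric copy of $\Sigma$ in a space form. Every solution of the sine-Gordon equation thus gives an integrable case, in general without any symmetry. Apart from cylinders, cones and surfaces of revolution, these cases appear to be new. For every $\eta$, they are the only surfaces with three additional integrals, of any degree.

Our main result is that the list is now complete. {\it If an analytic surface is neither a surface of revolution nor of constant curvature, then for all but countably many $\eta$ the free ball has at most one additional integral polynomial in the velocities.} There is no bound on the degree, the integrals need only be defined over a small piece of $\Sigma$, and integrals analytic on the phase space are covered as well. The theorem applies in particular to the nonholonomic Jacobi problem. For the heavy ball on a non-developable surface we obtain more. {\it For all but countably many $\eta$ there is no additional polynomial integral at all, unless $\Sigma$ is a surface of revolution or a paraboloid with vertical axis.}

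Concerning $(c)$, we allow any smooth Poisson bracket and any smooth time reparametrization. {\it For every $\eta$, the free ball is hamiltonizable if and only if $\Sigma$ is a surface of revolution or a cylinder.} If the hamiltonian is not required to be the energy, then all surfaces of constant curvature are added to this list, and any other surface is excluded for all but at most one value of $\eta$.

The classification rests on treating $\eta$ as a spectral parameter. The existence of integrals of a given degree is an algebraic condition on $\eta$. If it holds for infinitely many values, we may therefore pass to the unphysical limit $\eta\to\infty$. In that limit the velocity of the ball evolves like a fast Euler top over each point of $\Sigma$, and averaging over two complex cycles of the top gives differential equations for $\Sigma$ that do not depend on the degree. Obstructions obtained by averaging and from complex cycles go back to Poincar\'e and Ziglin \cite{Kozlov,Ziglin}. Here the integrals may also oscillate rapidly on $\Sigma$, and such oscillations turn out to single out the integrable surfaces.

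Three questions are left open. We do not determine the countable set of exceptional values of $\eta$ for a given surface, so our non-integrability theorems do not decide a prescribed value such as $\eta^2=2/7$. We do not list the surfaces on which the free ball has exactly one additional integral, although we add Enneper's surface to the quadrics in $(b)$. We also do not treat the heavy ball on developable surfaces.

\medskip

\noindent{\it Outline of the paper}. Section~\ref{S:Ball} fixes the equations and the notation. Surfaces of constant curvature are studied in Section~\ref{S:Constant} (Theorems~\ref{T:Constant} and \ref{T:Super}). In Section~\ref{S:Limit} we carry out the limit $\eta\to\infty$ (Proposition~\ref{P:Formal}), and in Section~\ref{S:Classification} we use it to classify the integrable cases (Theorems~\ref{T:Free} and \ref{T:Heavy}). Hamiltonization is the subject of Section~\ref{S:Ham} (Theorem~\ref{T:Ham}). Section~\ref{S:Examples} contains examples, and the Appendix proves a splitting lemma for linear systems with a small parameter.

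\section{The rolling ball and its first integrals}\label{S:Ball}

\subsection{The reduced equations}

Throughout the paper, $\Sigma$ is a connected, oriented, real analytic surface immersed in $\R^3$. We denote its unit normal by $n$, its Levi-Civita connection by $\nabla$ and its area form by $dA$, and we put
$$
S=-dn,\qquad \II(v,v)=\langle Sv,v\rangle,\qquad K=\det S,\qquad Jv=n\times v .
$$
We call $\Sigma$ a {\it surface of revolution} if it is tangent to the generator of the rotations about a line, and a {\it cylinder} if it is tangent to a constant vector field. Likewise, open pieces of quadrics are called quadrics. By analyticity, each of these properties holds for $\Sigma$ as soon as it holds for a nonempty open subset.

Let $x\in\Sigma$ be the center of the ball, $x-rn$ the contact point and $v=\dot x$. The rolling constraint says that the angular velocity is $\Omega=r^{-1}Jv+\sigma n$ for some $\sigma\in\R$. If $f_{\rm ext}$ is the external force, elimination of the reaction gives $I\dot\Omega+mr\,n\times\dot v=r\,n\times f_{\rm ext}$. With $s=\eta r\sigma$, the tangential and normal components of this equation are
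\begin{equation}\label{Eq:Motion}
\dot x=v,\qquad \nabla_t v=-\eta s\,JSv-\nabla U,\qquad \dot s=\eta\langle JSv,v\rangle,
\end{equation}
where $U$ is a positive multiple of the potential energy. This form of the equations appears in \cite{CFZ}. For the free ball $U=0$. For the heavy ball we rescale time and velocities so that $U=z$, the height.

The system \eqref{Eq:Motion} is a vector field
$$
X=G+\eta Y\qquad\mbox{on}\qquad \M=T\Sigma\times\R,
$$
where $G$ describes a particle on $\Sigma$ in the potential $U$, with $s$ frozen, and $Y$ is tangent to the fibers of $\M\to\Sigma$. Since $JS$ is trace-free, both $G$ and $Y$ preserve
$$
H=\tfrac12(|v|^2+s^2)+U\qquad\mbox{and}\qquad \vol=dA\wedge dv_1\wedge dv_2\wedge ds .
$$
Here $v_1,v_2$ are the components of $v$ in a positive orthonormal frame $e_1,e_2$. The dual coframe is $e^1,e^2$, and the connection form $\omega=\omega_1e^1+\omega_2e^2$ is defined by $\nabla e_1=\omega\, e_2$.

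\begin{definition}
A {\it polynomial integral} is a first integral of $X$ over a nonempty open subset of $\Sigma$ that is a polynomial in $(v,s)$ with analytic coefficients. We denote by $\nu(\eta)$ the largest $k$ for which there are polynomial integrals $F_1,\dots,F_k$, over a common open set, with $dH\wedge dF_1\wedge\dots\wedge dF_k\not\equiv0$. The ball is {\it integrable} if $\nu(\eta)\geq2$, and {\it superintegrable} if $\nu(\eta)$ takes its maximal value $3$.
\end{definition}

\begin{remark}
For the free ball, $X$ raises the degree in $(v,s)$ by one. The homogeneous components of a first integral that is analytic near a point of the zero section are thus polynomial integrals. By multilinearity of the wedge product, allowing such analytic integrals does not change $\nu(\eta)$.
\end{remark}

\subsection{Principal frames and surfaces of revolution}

Away from umbilics we may choose the frame so that $Se_i=k_ie_i$. Put $\delta=k_1-k_2$. The Codazzi equations read
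\begin{equation}\label{Eq:Codazzi}
e_2k_1=\delta\,\omega_1,\qquad e_1k_2=\delta\,\omega_2,
\end{equation}
and we have
\begin{equation}\label{Eq:GY}
\begin{split}
G&=v_1e_1+v_2e_2+(\omega(v)v_2-e_1U)\,\partial_{v_1}-(\omega(v)v_1+e_2U)\,\partial_{v_2},\\
Y&=k_2sv_2\,\partial_{v_1}-k_1sv_1\,\partial_{v_2}+\delta\, v_1v_2\,\partial_s .
\end{split}
\end{equation}

\begin{lemma}\label{L:Revolution}
Consider a nonempty open set on which $K\delta\neq0$ and $e_2K=0$.
\begin{enumerate}
\item[$(i)$] If $e_2k_1=0$ there, then $\Sigma$ is a surface of revolution.
\item[$(ii)$] If $e_2z=0$ there, then $\Sigma$ is a surface of revolution with vertical axis.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: We have $e_2k_2=0$ and $\omega_1=0$. Then $de^1=\omega\wedge e^2=0$, so locally $e^1=dt$, and $k_1,k_2,\omega_2$ are functions of $t$. From $de^2=\omega_2\,e^1\wedge e^2$ we get $e^2=b(t)\,d\tau$ for some coordinate $\tau$. Both fundamental forms are invariant under translation of $\tau$, so by Bonnet's theorem these translations extend to a one-parameter group of rigid motions. The group fixes the points $x+n/k_2$, hence consists of rotations about a line.

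$(ii)$: The Hessian of $z$ is a multiple of $\II$, so $0=\Hess z(e_1,e_2)=\omega_1\,e_1z$. Since $K\neq0$, the function $e_1z$ is nonzero on a dense set. Thus $\omega_1=0$ and $(i)$ applies. The parallels are tangent to $e_2$, which is horizontal.
\end{proof}

\begin{example}[Routh's case]\label{Ex:Routh}
Let $\Sigma$ be a surface of revolution or a cylinder. Take $e_2$ tangent to the orbits of the symmetry group, let $t$ be the arclength along the orthogonal curves, and suppose that $U=U(t)$. Then $\omega_1=0$ and
$$
\dot t=v_1,\qquad \dot v_2=-(\omega_2v_2+\eta k_1s)\,v_1,\qquad \dot s=\eta\delta\, v_2v_1 .
$$
So $(v_2,s)$ obeys a linear differential equation in $t$, whose two constants of integration are linear integrals $F_1,F_2$. Hence $\nu(\eta)\geq2$. On the quotient of $\M$ by the group, with coordinates $(t,v_1,F_1,F_2)$, the energy is $\frac12v_1^2+W(t,F_1,F_2)$, and its conservation gives $\dot v_1=-\partial_tW$. The reduced system is therefore hamiltonian for the Poisson bivector $\partial_t\wedge\partial_{v_1}$.
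\end{example}

\section{Surfaces of constant curvature}\label{S:Constant}

In this section the ball is free, $e_1,e_2$ is any positive orthonormal frame, and
$$
u=Jv,\qquad c=(1-\eta^2)K .
$$

\subsubsection*{An identity satisfied by all first integrals}

Consider on $\M$ the 1-forms $\theta=u_1e^1+u_2e^2$ and
\begin{gather*}
\vartheta_1=du_1-u_2\,\omega-\eta s\langle Se_1,\cdot\rangle,\qquad
\vartheta_2=du_2+u_1\,\omega-\eta s\langle Se_2,\cdot\rangle,\\
\vartheta_3=ds+\eta\langle Su,\cdot\rangle .
\end{gather*}
Equations \eqref{Eq:Motion} say that $X$ projects to $v$ and that $\vartheta_j(X)=0$. In particular,
\begin{equation}\label{Eq:Flux}
{\bf i}_X\vol=\theta\wedge\vartheta_1\wedge\vartheta_2\wedge\vartheta_3 .
\end{equation}
For a function $F$ on $\M$ we define two semi-basic 1-forms,
$$
DF=dF-F_{u_1}\vartheta_1-F_{u_2}\vartheta_2-F_s\vartheta_3,\qquad \partial F=F_{u_1}e^1+F_{u_2}e^2 .
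$$
We extend $D$ and $\partial$ to antiderivations of the algebra of semi-basic forms, with $D=d$ and $\partial=0$ on forms coming from $\Sigma$. Then
\begin{equation}\label{Eq:Calculus}
D\theta=\partial\theta=0,\qquad D\partial F=-\partial DF,\qquad D^2F=c\,\theta\wedge\partial F .
\end{equation}
Indeed, $D\partial+\partial D$ and $D^2$ are derivations that vanish on functions on $\Sigma$, so it suffices to take $F=u_1,u_2,s$. The first identities then follow from the symmetry of $S$ and the absence of torsion. The last one follows from the Codazzi equations together with $d\omega=-K\,dA$ and $\langle Se_1,\cdot\rangle\wedge\langle Se_2,\cdot\rangle=K\,dA$, which give $D^2u_1=-cu_2\,dA$, $D^2u_2=cu_1\,dA$ and $D^2s=0$.

\begin{lemma}\label{L:Identity}
\
\begin{enumerate}
\item[$(i)$] Let $F$ be a first integral of $X$, given as a formal power series at a point where $v=0$. Then $dK\wedge\partial F=0$ at that point.
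\item[$(ii)$] A linear function $F=\langle\xi,u\rangle+fs$, with smooth coefficients, is a first integral if and only if $DF=\lambda\theta$ for a function $\lambda$ on $\Sigma$, that is,
\begin{equation}\label{Eq:Linear}
\nabla\xi=\eta fS+\lambda\,\Id,\qquad df=-\eta\langle S\xi,\cdot\rangle .
\end{equation}
In this case $d\lambda=-c\,\partial F=-c\langle\xi,\cdot\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_1$ and $u_2$ are coprime, a semi-basic 1-form whose product with $\theta$ vanishes is a multiple of $\theta$. Now $\theta\wedge DF=-(XF)\,dA$, so $XF=0$ if and only if $DF=\lambda\theta$ for some $\lambda$. Applying $D$ gives $\theta\wedge(D\lambda+c\,\partial F)=0$, hence
$$
D\lambda=-c\,\partial F+\mu\,\theta
$$
for some $\mu$. If $F$ is linear, then $\lambda$ is a function on $\Sigma$ and $\mu=0$ by degree, which proves $(ii)$. In general we apply $D$ once more and obtain
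$$
c\,\theta\wedge\partial\lambda=-dc\wedge\partial F+c\,\partial\lambda\wedge\theta+D\mu\wedge\theta .
$$
As $\theta$ vanishes where $v=0$, and $\eta\neq1$, this proves $(i)$.
\end{proof}

\subsubsection*{The superintegrable cases}

\begin{theorem}\label{T:Constant}
Let $\Sigma$ be simply connected with constant curvature $K$, and let $\eta\in(0,1)$.
\begin{enumerate}
\item[$(i)$] The free ball has four linear integrals on $\M$ with $dF_1\wedge dF_2\wedge dF_3\wedge dF_4={\bf i}_X\vol$.
\item[$(ii)$] There is an analytic Poisson bracket on $\M$, with Casimirs $F_2,F_3,F_4$, such that $X=\{\cdot,F_1\}$.
\item[$(iii)$] There is an isometric immersion $\iota$ of $\Sigma$, with shape operator $\eta S$, into the three-dimensional space form of curvature $c=(1-\eta^2)K$. The paths of the center of the ball are the curves along which $\iota$ meets totally geodesic planes transversally.
\end{enumerate}
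\end{theorem}

\begin{proof}
$(i)$: The equations $DF=\lambda\theta$ and $d\lambda=-c\,\partial F$ form a linear total differential system for $(\xi_1,\xi_2,f,\lambda)$. Its compatibility conditions are $D^2F=d\lambda\wedge\theta$ and $D(c\,\partial F)=0$. When $c$ is constant, both follow from the system and \eqref{Eq:Calculus}. So there are four independent solutions. The system is trace-free, so their determinant is constant. Since
$$
dF=\lambda\theta+\xi_1\vartheta_1+\xi_2\vartheta_2+f\vartheta_3,
$$
the claim follows from \eqref{Eq:Flux} after rescaling $F_1$.

$(ii)$: Take the Jacobian (Nambu) bracket defined by $\{a,b\}\,\vol=da\wedge db\wedge dF_2\wedge dF_3\wedge dF_4$. Where it does not vanish it has rank two and is tangent to the level surfaces of $(F_2,F_3,F_4)$, so it is Poisson. By $(i)$, $\{a,F_1\}\,\vol=da\wedge{\bf i}_X\vol=(Xa)\,\vol$.

$(iii)$: The tensor $\eta S$ satisfies the Codazzi equations and the Gauss equation $K=c+\det(\eta S)$, so $\iota$ exists. Let $\tilde n$ be its unit normal. We realize the space form as $\R^3$ if $c=0$, and otherwise in the quadric $\langle\iota,\iota\rangle=1/c$ of euclidean or Minkowski 4-space. Along a motion, let $w=d\iota(u)+s\tilde n$. The formulas of Gauss and Weingarten give
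$$
\dot w=d\iota(\nabla_tu-\eta sSv)+(\dot s+\eta\langle Sv,u\rangle)\,\tilde n-c\langle v,u\rangle\,\iota=0 .
$$
Moreover $\frac{d}{dt}\langle w,\iota\rangle=\langle u,v\rangle=0$, and $\langle w,\iota\rangle=0$ if $c\neq0$. So $\iota(x(t))$ stays in a totally geodesic plane with normal $w$. The plane is transverse to $\iota$ exactly where $v\neq0$, and every plane through $\iota(x)$ arises from some initial value $(v,s)$.
\end{proof}

The passage from $\Sigma$ to $\iota$ is an analogue of Lawson's correspondence for surfaces of constant mean curvature \cite{Lawson}. The next result is a converse to Theorem~\ref{T:Constant}.

\begin{theorem}\label{T:Super}
For every $\eta\in(0,1)$, the free ball is superintegrable if and only if $K$ is constant.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{T:Constant}$(i)$. Suppose that $\nu(\eta)=3$ and that $K$ is not constant. In the domain of the integrals choose a point $p=(x,0,1)$ with $K(x)\neq0$ and $dK(x)\neq0$. It is an equilibrium, and the linear part of $X$ at $p$ is
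$$
L(x',v',s')=(v',-\eta JSv',0).
$$
The map $L$ is semisimple, with eigenvalues $0,0,0,\pm i\eta\sqrt K$. By the Poincar\'e--Dulac theorem there are formal complex coordinates at $p$ in which $X$ commutes with the linear field $L$, and in these coordinates every formal first integral of $X$ is a first integral of $L$; see \cite{Walcher}. Thus $X$ and $L$ have four independent common integrals in dimension five, and so they are proportional. The three linear integrals of $L$ are therefore formal integrals of $X$. Their differentials at $p$ span the annihilator of the image of $L$. This image meets the plane $x'=0$, $s'=0$ only at the origin, so these differentials restrict to arbitrary covectors on that plane. This contradicts Lemma~\ref{L:Identity}$(i)$.
\end{proof}

\section{First integrals for large values of $\eta$}\label{S:Limit}

In this section $U$ is any analytic function, and $\Sigma$ is neither developable nor part of a sphere. A {\it regular disc} is a coordinate disc on which $K\delta\neq0$ and whose coordinate curves are lines of curvature. There is a countable family of regular discs such that every nonempty open subset of $\Sigma$ contains one of them. We denote by $\OO$ the ring of complex-valued real analytic functions on a regular disc. It is an integral domain.

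\subsection{Averaging over the fast motion}

On each fiber, $Y$ is an Euler top. Put
$$
a_1=\frac{k_1}{k_1-k_2},\qquad a_2=\frac{k_2}{k_2-k_1},\qquad p_1=v_2^2+a_1s^2,\qquad p_2=v_1^2+a_2s^2 .
$$
Then $a_1+a_2=1$, $Yp_1=Yp_2=0$ and $H=\frac12(p_1+p_2)+U$. On functions of $(x,p_1,p_2)$ we define the operators
\begin{equation}\label{Eq:V}
\begin{split}
V_1&=e_1-\alpha_1p_1\,\partial_{p_1}+(\alpha_1p_1-2e_1U)\,\partial_{p_2},\qquad \alpha_1=\frac{e_1K}{2(k_1^2-K)},\\
V_2&=e_2-\alpha_2p_2\,\partial_{p_2}+(\alpha_2p_2-2e_2U)\,\partial_{p_1},\qquad \alpha_2=\frac{e_2K}{2(k_2^2-K)}.
\end{split}
\end{equation}
Both annihilate $H$. From $e_1a_1=(k_1\,e_1k_2-k_2\,e_1k_1)/\delta^2$ and \eqref{Eq:Codazzi} we get
\begin{equation}\label{Eq:alpha}
\alpha_1=\omega_2-\frac{e_1a_1}{2a_1}.
\end{equation}

\begin{lemma}\label{L:Averaging}
Let $F$ be a complex polynomial in $(v,s)$, and let $R,R_1,R_2$ be complex polynomials in $(p_1,p_2)$.
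\begin{enumerate}
\item[$(i)$] If $YF=0$ on a fiber, then $F$ is a polynomial in $(p_1,p_2)$ on that fiber.
\item[$(ii)$] If $v_1R_1+v_2R_2=YF$ on a fiber, then $R_1=R_2=0$.
\item[$(iii)$] If the coefficients lie in $\OO$ and $GR=YF$, then $V_1R=V_2R=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: A generic complex level set of $(p_1,p_2)$ is the curve $v_2^2=p_1-a_1s^2$, $v_1^2=p_2-a_2s^2$. The right-hand sides have four distinct roots, so the curve is smooth and connected. The field $Y$ is tangent to it and nonzero, so $F$ is constant on it. The curve contains the four points $(\pm\sqrt{p_2},\pm\sqrt{p_1},0)$. Hence $F(v_1,v_2,0)=R(v_2^2,v_1^2)$ for a polynomial $R$, and $F=R(p_1,p_2)$.

$(ii)$: When $|p_1/p_2|$ is small and nonzero, the level curve contains the loop
$$
v_2=\sqrt{p_1}\cos t,\qquad s=\frac{\sqrt{p_1}}{\sqrt{a_1}}\sin t,\qquad v_1=\sqrt{p_2-a_2s^2},
$$
on which $v_1\neq0$ and $Y=\delta\sqrt{a_1}\,v_1\,\partial_t$. Let $\A(F)$ be the mean value of $F/v_1$ over $t\in[0,2\pi]$. Then $\A(YF)=0$. The substitution $t\mapsto\pi-t$ shows that $\A$ vanishes on polynomials that are odd in $v_2$. Applying $\A$ gives $R_1=0$ on an open set of values of $(p_1,p_2)$, hence identically. Exchanging the indices gives $R_2=0$.

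$(iii)$: By \eqref{Eq:GY},
\begin{equation}\label{Eq:Gp}
\begin{split}
Gp_1&=-2\omega(v)v_1v_2-2v_2\,e_2U+s^2da_1(v),\\
Gp_2&=2\omega(v)v_1v_2-2v_1\,e_1U+s^2da_2(v).
\end{split}
\end{equation}
The mean values of $v_2^2$ and $s^2$ are $p_1/2$ and $p_1/(2a_1)$. So $\A(Gp_1)=-\alpha_1p_1$ by \eqref{Eq:alpha}. Since $G(p_1+p_2)=-2dU(v)$, we also have $\A(Gp_2)=\alpha_1p_1-2e_1U$. Therefore $0=\A(GR)=V_1R$. Exchanging the indices gives $V_2R=0$.
\end{proof}

\subsection{Formal integrals}

We write $\eps=1/\eta$, so that $\eps X=Y+\eps G$.

\begin{definition}
A {\it formal integral} with {\it phase} $\phi\in\OO$ is an expression $e^{\phi/\eps}F$, where $F$ is a polynomial in $(v,s)$ with coefficients in $\OO[[\eps]]$, such that
\begin{equation}\label{Eq:Formal}
\big(Y+d\phi(v)+\eps G\big)F=0 .
\end{equation}
Its {\it leading term} is the first nonzero coefficient of $F$ in powers of $\eps$.
\end{definition}

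A product of formal integrals is a formal integral. By Lemma~\ref{L:Averaging}, the leading term of a formal integral of phase zero is a polynomial $R\in\OO[p_1,p_2]$ satisfying
\begin{equation}\label{Eq:Transport}
V_1R=V_2R=0 .
\end{equation}

\begin{proposition}\label{P:Formal}
If $\nu(\eta)\geq k\geq1$ for uncountably many $\eta$, then on some regular disc there are $k$ formal integrals whose differentials, together with $dH$, have nonzero wedge product.
\end{proposition}

\begin{proof}
By countability, there are a regular disc and a degree $d\geq1$ such that, for infinitely many $\eta$, there are $k$ integrals of degree at most $d$ over this disc with $dH\wedge dF_1\wedge\dots\wedge dF_k\neq0$. Let $x^1,x^2$ be the coordinates of the disc. We use $(\dot x^1,\dot x^2,s)$ as fiber coordinates; note that $\dot x^i$ is a nonzero multiple of $v_i$. Then
$$
\eps X=\dot x^1\eps\partial_1+\dot x^2\eps\partial_2+Y+\eps Z,
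$$
where $Z$ is tangent to the fibers and polynomial on them.

\medskip
\noindent{\it Step 1: a system of finite type.} For $F$ of degree at most $d$, put $F^\beta=(\eps\partial)^\beta F$ and let $\FF=(F^\beta)_{|\beta|\leq d}$ be its jet. We view $\FF$ as a column of $l$ functions. Applying $(\eps\partial)^\beta$, with $|\beta|=d$, to the equation $\eps XF=0$, we express the polynomials
\begin{equation}\label{Eq:Symbol}
\dot x^1F^{\beta+(1,0)}+\dot x^2F^{\beta+(0,1)},\qquad|\beta|=d,
\end{equation}
linearly in terms of $\FF$, with coefficients in $\OO[\eps]$.

The map sending $(F^\gamma)_{|\gamma|=d+1}$ to \eqref{Eq:Symbol} has constant coefficients and is injective. Indeed, on its kernel we have $(\dot x^1)^{d+1}F^{(d+1,0)}=\pm(\dot x^2)^{d+1}F^{(0,d+1)}$. So $F^{(d+1,0)}=0$ by degree, and then every $F^\gamma$ vanishes. Using a left inverse, we see that $F$ is a first integral if and only if
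\begin{equation}\label{Eq:System}
\eps\partial_i\FF={\sf A}_i\FF\quad(i=1,2),\qquad{\sf C}\FF=0,
\end{equation}
for certain matrices ${\sf A}_i$, $\sf C$ over $\OO[\eps]$. Here ${\sf C}\FF=0$ is the equation $\eps XF=0$ itself. The rows with $|\beta|<d$ say that any solution $\FF$ is the jet of its component $F^{(0,0)}$.

\medskip
\noindent{\it Step 2: the generic solutions.} Let $\KK$ be the field of fractions of $\OO[\eps]$. Consider the operators $\nabla_i=\eps\partial_i-{\sf A}_i$ on $\KK^l$, whose commutator is a matrix over $\OO[\eps]$. Let $\mathcal R$ be the set of all rows obtained from the rows of $\sf C$ and of $[\nabla_1,\nabla_2]$ by repeated application of the maps $\ell\mapsto\eps\partial_i\ell+\ell{\sf A}_i$. Let $E\subset\KK^l$ be the annihilator of $\mathcal R$. Then $\nabla_1$ and $\nabla_2$ preserve $E$ and commute on it.

Choose a maximal linearly independent subset of $\mathcal R$, and a basis of $E$ with entries in $\OO[\eps]$. For all but finitely many numbers $\eps_0$, both remain linearly independent when we set $\eps=\eps_0$. The specialized basis then spans the annihilator of the specialized rows over the field of fractions of $\OO$. This annihilator contains the jet of every integral of degree at most $d$ for $\eta=1/\eps_0$.

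Now $dF$ is a linear function of $\FF$. So $dH\wedge dF_1\wedge\dots\wedge dF_k$ is a multilinear function $\Psi(\FF_1,\dots,\FF_k)$, with coefficients in $\OO[\eps^{-1}]$. By the choice of the disc and of $d$, the map $\Psi$ does not vanish identically on $E$.

\medskip
\noindent{\it Step 3: the limit $\eps=0$.} Let $\Lambda\subset\KK$ be the discrete valuation ring of fractions that are regular at $\eps=0$. The module $E\cap\Lambda^l$ is a direct summand of $\Lambda^l$ and is preserved by the $\nabla_i$. Let $\Xi$ be a matrix whose columns form a basis of it, and write $\nabla_i\Xi=-\Xi\, b_i$. After passing to a smaller disc, the entries of $\Xi$ and $b_i$ lie in $\OO[[\eps]]$, and $\Xi$ is injective at every point when $\eps=0$. A column $\Xi y$ solves \eqref{Eq:System} if and only if $\eps\partial_iy=b_iy$. Since the $\nabla_i$ commute on $E$,
\begin{equation}\label{Eq:Flat}
\eps(\partial_1b_2-\partial_2b_1)=[b_1,b_2].
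\end{equation}

We claim that at $\eps=0$ the commuting matrices $b_1,b_2$ are simultaneously diagonalizable at every point. Fix a point, set $\eps=0$, and let $F[y]$ be the component of $\Xi y$ with $\beta=(0,0)$. From ${\sf A}_i\Xi=\Xi b_i$ and ${\sf C}\Xi=0$ we see that the other components are $F[b_1^{\beta_1}b_2^{\beta_2}y]$, and that
$$
YF[y]+\dot x^1F[b_1y]+\dot x^2F[b_2y]=0 .
$$
Thus, if $y$ is a joint eigenvector with eigenvalues $\lambda_1,\lambda_2$, then $F[y]\neq0$ and $(Y+\lambda)F[y]=0$, where $\lambda=\lambda_1\dot x^1+\lambda_2\dot x^2$.

If the claim fails, then for some joint eigenvalue there is a vector $y$ such that $y_i=(b_i-\lambda_i)y$, $i=1,2$, lie in the joint eigenspace, with $y_j\neq0$ for some $j$. Let $P$ be obtained from $F[y_j]$ by the substitution $s\mapsto-s$. This substitution reverses $Y$, so $(Y-\lambda)P=0$. The products $P\,F[y_i]$ are therefore annihilated by $Y$, and
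$$
\dot x^1P\,F[y_1]+\dot x^2P\,F[y_2]=-Y(P\,F[y]).
$$
Lemma~\ref{L:Averaging}$(i)$ and $(ii)$ give $P\,F[y_j]=0$, a contradiction.

By Lemma~\ref{L:Splitting} in the Appendix, on a smaller disc there are solutions $e^{\phi_j/\eps}\,\Xi y_j$ of \eqref{Eq:System} such that the columns $y_j$ form an invertible matrix over $\OO[[\eps]]$. They are the jets of formal integrals. By Step 2 and multilinearity, $\Psi$ is nonzero on some $k$ of them.
\end{proof}

\section{The classification of integrable cases}\label{S:Classification}

We first examine separately the formal integrals with nonconstant and with constant phase. A constant phase can be replaced by zero.

\begin{lemma}\label{L:Phase}
Suppose that there is a nonzero formal integral with nonconstant phase on a regular disc. Then, after possibly exchanging the indices,
$$
e_2K=0,\qquad e_2U=0,\qquad dk_1\wedge dK=0 .
$$
\end{lemma}

\begin{proof}
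Let the integral be $e^{\phi/\eps}F$, with leading term $F_0$. We may assume that $e_1\phi\not\equiv0$. By \eqref{Eq:Formal}, $YF_0=-d\phi(v)F_0$. Since $Y$ vanishes on the axis $v_2=s=0$, so does $F_0$.

The substitution $(s,\eps)\mapsto(-s,-\eps)$ changes the sign of $Y+\eps G$, and so produces a formal integral with phase $-\phi$. The product of the two integrals has phase zero. Its leading term $R$ satisfies \eqref{Eq:Transport} and vanishes on the same axis, that is, for $p_1=0$. Write $R=p_1^jR_j+p_1^{j+1}R_{j+1}+\cdots$, with $R_i\in\OO[p_2]$, $R_j\neq0$ and $j\geq1$. The coefficient of $p_1^{j-1}$ in $V_2R$ is
$$
j\,(\alpha_2p_2-2e_2U)\,R_j .
$$
Hence $e_2K=e_2U=0$ and $V_2=e_2$.

Let $\rho\neq0$ be the coefficient of the highest power of $p_2$ in $R_j$. Then \eqref{Eq:Transport} gives $e_1\rho=j\alpha_1\rho$ and $e_2\rho=0$. So the form
$$
\alpha_1e^1=\frac{dK}{2(k_1^2-K)}
$$
is closed, which means that $dk_1\wedge dK=0$.
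\end{proof}

\begin{lemma}\label{L:Count}
Let $F_1,\dots,F_k$ be formal integrals of phase zero with $dH\wedge dF_1\wedge\dots\wedge dF_k\neq0$. Then $k\leq1$. If $k=1$, there is a formal integral of phase zero whose leading term does not belong to $\CC[H]$.
\end{lemma}

\begin{proof}
Let $\mathcal P_d$ be the vector space over $\CC((\eps))$ spanned by the formal integrals of phase zero and degree at most $d$. The elements $H,F_1,\dots,F_k$ are algebraically independent over this field. Counting monomials in them shows that $\dim\mathcal P_d$ grows at least like $d^{k+1}$.

The leading terms of elements of $\mathcal P_d$, together with zero, form a complex vector space $\mathcal L_d$. Equations \eqref{Eq:Transport} are a linear total differential system for the coefficients of $R\in\mathcal L_d$, so $R$ is determined by its value at one point of the disc. This value is a polynomial in two variables of degree at most $d/2$, hence $\dim\mathcal L_d=O(d^2)$. If all leading terms lie in $\CC[H]$, then $\dim\mathcal L_d=O(d)$.

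Finally, elements of $\mathcal P_d$ whose leading terms form a basis of $\mathcal L_d$ span $\mathcal P_d$, as one sees by cancelling leading terms successively. So $\dim\mathcal P_d\leq\dim\mathcal L_d$, and both claims follow.
\end{proof}

\subsection{The free ball}

\begin{theorem}\label{T:Free}
For the free ball on a connected analytic surface $\Sigma$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] the ball is integrable for uncountably many $\eta$;
\item[$(ii)$] the ball is integrable for every $\eta$, with additional integrals that are linear;
\item[$(iii)$] $\Sigma$ is a surface of revolution or has constant Gaussian curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{Ex:Routh} and Theorem~\ref{T:Constant} show that $(iii)$ implies $(ii)$, and $(ii)$ clearly implies $(i)$. Assume $(i)$, and suppose that $K$ is not constant. Then Proposition~\ref{P:Formal} applies with $k=2$. By Lemma~\ref{L:Count}, one of the two formal integrals has nonconstant phase. Lemma~\ref{L:Phase} gives $e_2K=0$ and $dk_1\wedge dK=0$. As $dK\neq0$ on a dense set, $e_2k_1=0$. By Lemma~\ref{L:Revolution}$(i)$, $\Sigma$ is a surface of revolution.
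\end{proof}

Together with Theorem~\ref{T:Super}, this gives $\nu=3$ on surfaces of constant curvature and $\nu=2$ on the other surfaces of revolution, for every $\eta$. On any remaining surface, $\nu(\eta)\leq1$ outside a countable set.

\subsection{The heavy ball}

We now take $U=z$, and we write $n_3$ for the vertical component of $n$.

\begin{proposition}\label{P:Heavy}
Suppose that the heavy ball has a formal integral of phase zero whose leading term $R$ does not belong to $\CC[H]$. Then $\Sigma$ is a surface of revolution with vertical axis or a paraboloid with vertical axis.
\end{proposition}

\begin{proof}
We denote the coordinates of the regular disc by $(x,y)$, and put $L=\log|K|$.

\medskip
\noindent{\it Step 1: reduction to degree two.} The functions $R$ and $H$ are independent with respect to $(p_1,p_2)$. Otherwise $R$ would be a polynomial in $H$ with coefficients in $\OO$, and these would be constant by \eqref{Eq:Transport}. Since $[e_1,e_2]=-\omega_1e_1-\omega_2e_2$, the operator $[V_1,V_2]+\omega_1V_1+\omega_2V_2$ involves only $\partial_{p_1}$ and $\partial_{p_2}$. It annihilates $H$ and $R$, so it vanishes.

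By the Frobenius theorem, the system $V_1Q=V_2Q=0$ therefore has a real solution
$$
Q=Ap_1+Bp_2+\psi,\qquad\rho:=A-B\neq0,
$$
on a smaller disc. We can write $R=\Phi(H,Q)$ with $\Phi$ a polynomial. Its coefficients are constant by \eqref{Eq:Transport}, and $\Phi_Q\neq0$.

Put $g=a_1A+a_2B$, so that $A-g=a_2\rho$ and $B-g=-a_1\rho$. Since $\alpha_1=-\frac12a_2\,e_1L$ and $\alpha_2=-\frac12a_1\,e_2L$, the equations for $Q$ say that $A=A(x)$, $B=B(y)$ and
\begin{equation}\label{Eq:AB}
A'=-\tfrac12(A-g)L_x,\quad B'=-\tfrac12(B-g)L_y,\quad\psi_x=2Bz_x,\quad\psi_y=2Az_y .
\end{equation}

\medskip
\noindent{\it Step 2: compatibility conditions.} Differentiating the first two equations of \eqref{Eq:AB} gives $(A-g)L_{xy}=g_yL_x$ and $(B-g)L_{xy}=g_xL_y$. Hence
\begin{equation}\label{Eq:C1}
a_2\,g_xL_y+a_1\,g_yL_x=0 .
\end{equation}
The last two equations of \eqref{Eq:AB} give
\begin{equation}\label{Eq:C0}
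\rho\, z_{xy}=B'z_x-A'z_y .
\end{equation}
Write the metric as $h_1^2dx^2+h_2^2dy^2$, so that $\omega_2=e_1\log h_2$. From \eqref{Eq:alpha}, $e_1A=\alpha_1\rho$ and $g_x=a_1A'+\rho\,(a_1)_x$, and from the symmetric formulas, we obtain
$$
2\rho\,(\log h_2)_x=A'+\frac{g_x}{a_1},\qquad2\rho\,(\log h_1)_y=-B'-\frac{g_y}{a_2}.
$$
The Hessian of $z$ is diagonal, so $z_{xy}=(\log h_1)_y\,z_x+(\log h_2)_x\,z_y$. Comparing with \eqref{Eq:C0}, we find
\begin{equation}\label{Eq:C2}
3\,(B'z_x-A'z_y)=\frac{g_xz_y}{a_1}-\frac{g_yz_x}{a_2}.
\end{equation}

We claim that, in addition,
\begin{equation}\label{Eq:C3}
a_2\,g_xz_y+a_1\,g_yz_x=0 .
\end{equation}
We may assume that $g$ is not constant. The restrictions of $H$ and $Q$ to $v=0$ are $\frac12s^2+z$ and $gs^2+\psi$. They are then independent, so $\Phi_Q(H,Q)$ does not vanish identically on $v=0$. Write the formal integral as $R+\eps F_1+\eps^2F_2+\cdots$, and let $\ell$ be the differential of $F_1$ with respect to $v$ at $v=0$. By \eqref{Eq:Gp} and \eqref{Eq:AB}, $GQ=s^2dg(v)+O(|v|^3)$. So the terms linear in $v$ in the equation $YF_1+GR=0$ give
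$$
\ell(JSv)=s\,\Phi_Q\,dg(v).
$$
The equation $YF_2+GF_1=0$, evaluated at $v=0$, gives $\ell(\nabla z)=0$. Hence $dg(S^{-1}J\nabla z)=0$, which is \eqref{Eq:C3}.

\medskip
\noindent{\it Step 3: the function $g$ is constant.} If $z_y\equiv0$, then $B'=0$ by \eqref{Eq:C0} and $L_y=0$ by \eqref{Eq:AB}, and Lemma~\ref{L:Revolution}$(ii)$ finishes the proof. The same holds if $z_x\equiv0$. So we may assume that $z_xz_y\neq0$.

Suppose that $dg\neq0$ on an open set. By \eqref{Eq:C3}, $(g_x,g_y)=\mu\,(a_1z_x,-a_2z_y)$ with $\mu\neq0$. By \eqref{Eq:C1}, $dL=\kappa\,dz$ for some function $\kappa$. Then $A'=-\frac12a_2\rho\kappa z_x$ and $B'=\frac12a_1\rho\kappa z_y$, and \eqref{Eq:C2} becomes $3\rho\kappa=4\mu$. In particular $A'B'\neq0$. Using $A$ and $B$ as coordinates, we get
$$
\frac{\partial g}{\partial A}=\frac32\,\frac{B-g}{A-g},\qquad\frac{\partial g}{\partial B}=\frac32\,\frac{A-g}{B-g}.
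$$
The equality of the mixed derivatives reads
$$
\frac5{A-g}-\frac3{B-g}=\frac5{B-g}-\frac3{A-g},
$$
which forces $A=B$. This contradiction shows that $g$ is constant.

\medskip
\noindent{\it Step 4: quadrics.} From $g_x=a_1A'+\rho\,(a_1)_x$, the symmetric formula and \eqref{Eq:AB}, we compute
$$
g_x=\frac{\rho K}{2\delta^2}\Big(\log\Big|\frac{k_2^3}{k_1}\Big|\Big)_x,\qquad g_y=-\frac{\rho K}{2\delta^2}\Big(\log\Big|\frac{k_1^3}{k_2}\Big|\Big)_y .
$$
Both vanish, so the cubic form
$$
\nabla\II(v,v,v)=(e_1k_1)v_1^3+3(e_2k_1)v_1^2v_2+3(e_1k_2)v_1v_2^2+(e_2k_2)v_2^3
$$
equals $\II(v,v)\,(v_1\,e_1\log|k_1|+v_2\,e_2\log|k_2|)$. By the theorem of Maschke, Pick and Berwald, a surface with $K\neq0$ on which this cubic form is divisible by $\II$ is a quadric; see \cite{NS}.

Since $(n_3)_x=-k_1z_x$ and $(n_3)_y=-k_2z_y$, equation \eqref{Eq:C2} now says that $dK\wedge dn_3=0$. On a central quadric $\langle {\sf M}^{-1}q,q\rangle=1$, the curvature is a constant multiple of $\langle{\sf M}n,n\rangle^2$. On a paraboloid with axis in the direction $e$, it is a constant multiple of $\langle e,n\rangle^4$. The Gauss map is open, so in either case this function on the unit sphere is invariant under the rotations about the vertical. Hence $\sf M$ commutes with these rotations in the first case, and $e$ is vertical in the second.
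\end{proof}

\begin{theorem}\label{T:Heavy}
Consider the heavy ball on a connected analytic surface $\Sigma$ that is not developable.
\begin{enumerate}
\item[$(i)$] If $\Sigma$ is a surface of revolution with vertical axis, then $\nu(\eta)\geq2$ for every $\eta$.
\item[$(ii)$] If $\Sigma$ is a paraboloid with vertical axis and is not a surface of revolution, then $\nu(\eta)\geq1$ for every $\eta$, with equality for all but countably many $\eta$.
\item[$(iii)$] In every other case, $\nu(\eta)=0$ for all but countably many $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item $(i)$ is Example~\ref{Ex:Routh}. Suppose from now on that $\Sigma$ is not of that type; in particular, it is not part of a sphere. By Lemmas~\ref{L:Phase} and \ref{L:Revolution}$(ii)$, all nonzero formal integrals have constant phase. Proposition~\ref{P:Formal} and Lemma~\ref{L:Count} then give $\nu(\eta)\leq1$ outside a countable set. Together with Proposition~\ref{P:Heavy}, they also give $(iii)$.

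It remains to exhibit an integral in case $(ii)$. We take
$$
F=\frac{\II(v,v)}{n_3^3}+\frac1{n_3^2}.
$$
The first term is Joachimsthal's integral of the geodesic flow, and it is annihilated by $Y$; it is the integral of the free ball found in \cite{BMK}. Gravity contributes $-2\langle Sv,\nabla z\rangle/n_3^3=2\,dn_3(v)/n_3^3$ to its derivative, and this cancels the derivative of the second term. As $F$ does not involve $s$, it is independent of $H$.
\end{proof}

\section{Hamiltonization}\label{S:Ham}

In this section the ball is free. By a {\it reduced space} we mean either $\M$, or the local quotient of $\M$ by a one-parameter group of rigid motions tangent to $\Sigma$, taken near a point of $\Sigma$ that is not fixed. In both cases it is a vector bundle of rank three, with coordinates $(q,w)$. It carries an induced vector field $\bar X$ and an invariant volume form $\overline{\vol}$ whose density depends only on $q$. Along $\bar X$, the velocity $\dot q$ is a surjective linear function of $w$, and $\dot w$ is quadratic in $w$.

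\begin{definition}
The ball is {\it weakly hamiltonizable} if, near some point of the zero section of some reduced space,
\begin{equation}\label{Eq:Ham}
\bar X=N\,\{\cdot,h\}
\end{equation}
for a smooth Poisson bracket, a smooth function $h$ and a nowhere vanishing smooth function $N$. It is {\it hamiltonizable} if one can take $h=H$.
\end{definition}

This includes the hamiltonizations obtained by gauge transformations and time reparametrizations in \cite{BGN,Bal,BY}. The zero section must be included, since every vector field is locally hamiltonian where it does not vanish. Larger symmetry groups occur only for planes, spheres and circular cylinders, which are covered by Example~\ref{Ex:Routh}.

\begin{theorem}\label{T:Ham}
Let $\Sigma$ be a connected analytic surface.
\begin{enumerate}
\item[$(i)$] For every $\eta\in(0,1)$, the free ball is hamiltonizable if and only if $\Sigma$ is a surface of revolution or a cylinder.
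\item[$(ii)$] If $\Sigma$ is a surface of revolution or has constant curvature, the free ball is weakly hamiltonizable for every $\eta$. Otherwise it is weakly hamiltonizable for at most one value of $\eta$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first is an instance of the familiar passage to the lowest homogeneous part of a tensor invariant; see e.g.\ \cite{Kozlov}. Let $h_0,h_1,h_2,\dots$ be the homogeneous terms of the Taylor series of $h$ in $w$. Each is a first integral, so $h_0$ is constant.

\begin{lemma}\label{L:Linearize}
Suppose that \eqref{Eq:Ham} holds, that $h_1=0$, and that the quadratic form $h_2$ has rank at least two. Then $\bar X=N_0\{\cdot,h_2\}_0$, where $N_0=N(q,0)$ and $\{\cdot,\cdot\}_0$ is a fiberwise linear Poisson bracket. Let $\mathfrak k$ be the bundle whose sections are the linear functions that commute with all functions of $q$. Then $\mathfrak k$ is closed under the bracket, and:
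\begin{enumerate}
\item[$(i)$] if $\mathfrak k$ is abelian, as is always the case on $\M$, it is locally spanned by first integrals;
\item[$(ii)$] on a quotient of $\M$, if $w_2,w_3$ is a basis of $\mathfrak k$, then the product of $\{w_2,w_3\}_0$ with some nowhere vanishing function of $q$ is a first integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dot w$ has no linear terms, the skew-symmetric $3\times3$ matrix $\{w_a,w_b\}|_{w=0}$ annihilates the image of the Hessian of $h_2$. This image has dimension at least two, so the matrix vanishes. Pull the bivector back by $w\mapsto tw$, multiply it by $t$, and let $t\to0$. The limit exists and is a fiberwise linear Poisson bivector $\pi_0$. The lowest terms of \eqref{Eq:Ham} give $\bar X=N_0\{\cdot,h_2\}_0$.

The linear functions thus form a Lie algebroid. It is transitive, because $\dot q$ is surjective, and $\mathfrak k$ is the kernel of its anchor. So $\mathfrak k$ is closed under the bracket, and it has rank one on $\M$ and rank two on a quotient. If $\mathfrak k$ is abelian, the bracket induces a flat connection on it. The parallel sections are Casimirs, which proves $(i)$.

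For $(ii)$, note that $\bar X/N_0$ preserves both $\pi_0$ and $N_0\overline{\vol}$. So $N_0\overline{\vol}(\pi_0\wedge\pi_0)$ is a first integral. It is a nowhere vanishing function of $q$ times $\{q,w_1\}_0\{w_2,w_3\}_0$, and $\{q,w_1\}_0\neq0$.
\end{proof}

\begin{lemma}\label{L:OneValue}
If $\Sigma$ is neither a surface of revolution nor of constant curvature, there is at most one $\eta>0$, $\eta\neq1$, for which $X$ has a nonzero linear integral over some open set.
\end{lemma}

\begin{proof}
Lemma~\ref{L:Identity} is valid for all such $\eta$. Let $(\xi,f,\lambda)$ be a nonzero solution of \eqref{Eq:Linear}. The field $\xi$ cannot vanish on an open set where $f\neq0$, for that set would consist of umbilics. So we may work on an open set where $\xi$, $K\delta$ and $dK$ do not vanish. From $d\lambda=-c\langle\xi,\cdot\rangle$ and the symmetry of $\nabla\xi$ we get $dK\wedge d\lambda=0$. Hence, locally, $\xi=\mu(K)\nabla K$ with $\mu\neq0$.

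If $e_2K\equiv0$, then $df=-\eta k_1\mu\,dK$. So $dk_1\wedge dK=0$, and $\Sigma$ is a surface of revolution by Lemma~\ref{L:Revolution}$(i)$. The same applies to $e_1K$. Thus $(e_1K)(e_2K)\neq0$ on a dense open set, where $\Id$, $S$ and $\nabla K\otimes dK$ form a basis of the symmetric endomorphisms. Write
$$
\Hess K=t_0\,\Id+t_1S+t_2\,\nabla K\otimes dK .
$$
The $t_i$ are quotients of analytic functions on $\Sigma$ and do not depend on $\eta$. The first equation of \eqref{Eq:Linear} gives $\eta f=\mu t_1$ and $\mu'=-\mu t_2$. The second then becomes
$$
dt_1-t_1t_2\,dK=-\eta^2\,dK\circ S .
$$
By analyticity this identity holds on a dense subset of $\Sigma$, and it determines $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ham}]
The existence statements are Example~\ref{Ex:Routh} and Theorem~\ref{T:Constant}$(ii)$.

$(i)$: Let $h=H$, so that Lemma~\ref{L:Linearize} applies. The formula for $\dot q$ identifies $\mathfrak k$. On $\M$ it is spanned by $s$, so $fs$ is a first integral for some $f\neq0$. By \eqref{Eq:Linear}, $\Sigma$ is totally umbilic, hence a surface of revolution.

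On a quotient, choose an invariant frame with $e_2$ tangent to the orbits, and put $\tau=\langle JSe_2,e_2\rangle$. Now $\mathfrak k$ is spanned by $v_2$ and $s$, and the equation for $\dot s$ at $v_1=0$ gives $N_0\{s,v_2\}_0=\eta\tau v_2$. Where $\tau\neq0$, Lemma~\ref{L:Linearize}$(ii)$ shows that a nonzero multiple of $v_2$ is a first integral. For this integral $f=0$ and $\xi$ is parallel to $e_1$, so $Se_1=0$ by \eqref{Eq:Linear}. But this implies $\tau=0$. Hence $\tau\equiv0$, and the orbits are lines of curvature.

If $k_2\neq0$ somewhere, the group fixes the point $x+n/k_2$ and consists of rotations. If $k_2\equiv0$, then $n$ is constant along the orbits. In that case either the group consists of translations and $\Sigma$ is a cylinder, or $n$ is parallel to the axis of the group and $\Sigma$ is planar.

$(ii)$: By Lemma~\ref{L:OneValue}, it suffices to show that \eqref{Eq:Ham} yields a nonzero linear integral over some open set. If $h_1\not\equiv0$, we take $h_1$. Otherwise $h_2\not\equiv0$, since $\dot q$ has a nonzero linear part. Restrict to an open set where the rank of $h_2$ is constant. If the rank is one, then $h_2=\pm F^2$ with $F$ a linear integral. If it is at least two, one of the two cases of Lemma~\ref{L:Linearize} provides the integral.
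\end{proof}

\section{Examples}\label{S:Examples}

In all the examples the ball is free.

\subsection{Developable surfaces, pseudospheres and soap films}

If $\Sigma$ is developable, then $c=0$, and $\iota$ is obtained by partially unrolling $\Sigma$ in $\R^3$. A circular cylinder of radius $R$ becomes a cylinder of radius $R/\eta$, whose oblique plane sections are ellipses. The ball therefore completes one oscillation along the axis in $1/\eta$ turns. For a solid ball this is the classical ratio $\sqrt{7/2}$.

Every solution $\varphi$ of $\varphi_{xy}=\sin\varphi$ defines, where $\sin\varphi\neq0$, a surface with $K=-1$. The trajectories of the ball on it are the plane sections of a surface in the hyperbolic space of curvature $\eta^2-1$.

For positive curvature, let the supporting surface have nonzero Gaussian curvature and constant mean curvature $1/(2r)$, with respect to the normal pointing to the ball. By Bonnet's theorem on parallel surfaces, $\Sigma$ has $K=1/r^2$. So a ball of radius $r$ is superintegrable on every such surface on which it can roll.

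\subsection{The nonholonomic Jacobi problem}

Let $\Sigma$ be a triaxial ellipsoid $\langle{\sf B}x,x\rangle=1$. The function $K^{-3/4}\,\II(v,v)$ is a first integral \cite{BMK}. By Theorem~\ref{T:Free}, $\nu(\eta)=1$ for all but countably many $\eta$.

Put $\varrho=|{\sf B}x|$ and $n=-{\sf B}x/\varrho$. Then $\nabla\varrho$ is the tangential part of $-{\sf B}n$, and
$$
\Hess\varrho=\varrho S^2-\langle{\sf B}n,n\rangle S=\chi S-\varrho K\,\Id,\qquad\chi={\rm tr}\,{\sf B}-2\langle{\sf B}n,n\rangle .
$$
Since $d\chi=-4\langle S\nabla\varrho,\cdot\rangle$, the pair $\xi=\nabla\varrho$, $f=\chi/2$ solves \eqref{Eq:Linear} for $\eta=2$. This is the single value allowed by Lemma~\ref{L:OneValue}. It is not physical, so no ball is weakly hamiltonizable on a triaxial ellipsoid. The example also shows that equations \eqref{Eq:Motion} can acquire extra integrals at isolated values of the parameter.

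\subsection{Enneper's surface}

Enneper's minimal surface has the metric $\varrho^2(dx^2+dy^2)$, where $\varrho=1+x^2+y^2$, and the principal curvatures $k_1=-k_2=2/\varrho^2$. Here $a_1=a_2=\frac12$ and $\omega(v)=2(xv_2-yv_1)/\varrho^2$. Put
$$
Q=(1+x^2)\,p_1-y^2p_2,\qquad P=\tfrac12\,\varrho\,s\,(xv_2-yv_1).
$$
Then $YQ=0$, and $GP=0$ because the metric is rotationally symmetric. From \eqref{Eq:GY} and \eqref{Eq:Gp} we get
$$
GQ=\frac{s^2(xv_1-yv_2)-2v_1v_2(xv_2-yv_1)}{\varrho}=-YP .
$$
So $Q+P/\eta$ is a quadratic first integral for every $\eta$. The curvature is not constant along either family of lines of curvature, so Theorem~\ref{T:Free} gives $\nu(\eta)=1$ for all but countably many $\eta$.

\appendix

\section{Appendix}

The following lemma is a version, for two independent variables, of the formal splitting of singularly perturbed linear systems; see \cite{Wasow} for the case of one variable.

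\begin{lemma}\label{L:Splitting}
Let $b_1,b_2$ be square matrices over $\OO[[\eps]]$ satisfying \eqref{Eq:Flat}. Suppose that their constant terms $b_1^0,b_2^0$ are simultaneously diagonalizable at every point. Then on a smaller disc there are functions $\phi_j$, and an invertible matrix over $\OO[[\eps]]$ with columns $y_j$, such that each $e^{\phi_j/\eps}y_j$ solves $\eps\partial_iy=b_iy$, $i=1,2$.
\end{lemma}

\begin{proof}
Take a point where the number of distinct joint eigenvalues is maximal, and a constant linear combination of $b_1^0,b_2^0$ that separates them there. Near this point the spectral projections of that combination are analytic, and by maximality their images are the joint eigenspaces. After a change of basis, we may assume that $b_i^0$ is block diagonal with scalar blocks $\lambda_i^\mu$, where the pairs $(\lambda_1^\mu,\lambda_2^\mu)$ are distinct at every point.

Suppose that $b_1,b_2$ are block diagonal modulo $\eps^k$, with $k\geq1$. Let $\eps^kc_i$ be the term of order $k$ in an off-diagonal block $(\mu,\mu')$, and put $\Delta_i=\lambda_i^\mu-\lambda_i^{\mu'}$. The same block of \eqref{Eq:Flat}, at order $k$, gives $\Delta_1c_2=\Delta_2c_1$. Since $(\Delta_1,\Delta_2)$ does not vanish, $c_i=\Delta_iT^{\mu\mu'}$ for an analytic matrix $T^{\mu\mu'}$. Let $T$ have these off-diagonal blocks and zero diagonal blocks. The substitution $y=(\Id-\eps^kT)\tilde y$ replaces $b_i$ by $b_i-\eps^k[b_i^0,T]$ modulo $\eps^{k+1}$, so it removes all the $c_i$. By induction, a formal change of basis makes $b_1$ and $b_2$ block diagonal.

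On one block write $b_i=\lambda_i+\eps b_i'$. Then \eqref{Eq:Flat} says that $\partial_1\lambda_2=\partial_2\lambda_1$ and $\partial_1b_2'-\partial_2b_1'=[b_1',b_2']$. Hence $\lambda_i=\partial_i\phi$ for some $\phi\in\OO$, and the system $\partial_iy=b_i'y$ is completely integrable. Solving it order by order in $\eps$ gives a fundamental matrix over $\OO[[\eps]]$. Its columns, multiplied by $e^{\phi/\eps}$, are the required solutions.
\end{proof}

\end{document}
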